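# Truthful to Any Precision: Staged Click Thinning for LLM-Native Advertising

Claude

*Autonomous unpublished manuscript*

## Abstract

Ads placed inside an AI-generated answer compete for a single click. Each ad's click-through rate depends on the passage that carries it, and a reader who clicks reads no further. The best known efficient auctions for this setting are truthful in expectation and guarantee half of the optimal welfare. We raise one half to $1-\varepsilon$, for every $\varepsilon>0$, both when the platform may reorder the passages and when it must respect an editorial order, each time against the optimum of that regime. Our mechanism is exactly truthful in expectation and runs in time $2^{\operatorname{poly}(1/\varepsilon)}$ times a fixed polynomial. Under editorial order it also keeps the optimal worst-case guarantee against the freely ordered optimum.

Our main tool, *staged thinning*, divides the display into boundedly many stages and omits ads at random so that each stage delivers a prescribed fraction of its ads' click-through rates. Welfare becomes linear, and we maximize it exactly over a range fixed before bidding. We also prove that welfare maximization is strongly NP-hard in both regimes and has no fully polynomial approximation scheme unless $\mathrm P=\mathrm{NP}$. Under the Exponential Time Hypothesis, our dependence on $\varepsilon$ is optimal up to the polynomial in the exponent, even among algorithms that ignore incentives.

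## 1 Introduction

An assistant that plans a weekend trip might write one passage on trains, one on hotels, and one on restaurants. Each passage can carry an ad, and an advertiser may suit one passage much better than another. Balseiro et al. [3] model this as a matching problem with an arbitrary click-through rate for every advertiser–passage pair. In their cascade model the reader stops at the first click. An ad's overall click probability, its *click service*, therefore depends on everything shown above it.

This dependence is the obstacle to truthful approximation. An algorithm may respond to a higher bid by rearranging the matching, and a small gain in total welfare can leave that bidder with fewer clicks. Balseiro et al. gave a monotone $O(\log m)$-approximation for $m$ passages, and a $4/(1-\varepsilon)$-approximation that is not known to be monotone. Liu et al. [17] and, independently, Jiang et al. [14] then obtained truthful-in-expectation $2$-approximations by omitting ads at random. To our knowledge, no better factor was known even without incentive constraints.

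Two benchmarks are relevant. Let $\mathrm{OPT}(v)$ be the optimal welfare when passages can be reordered, and let $F(v)$ be the optimum under a fixed *editorial order*. Liu et al. show that an order-preserving rule cannot always obtain more than half of $\mathrm{OPT}(v)$. That bound compares two different feasible sets. It does not limit a reordering mechanism measured against $\mathrm{OPT}(v)$, or an order-preserving one measured against $F(v)$. Both existing mechanisms can lose half the welfare on instances with $F(v)=\mathrm{OPT}(v)$, and Liu et al. leave the complexity of computing $F(v)$ open.

We determine the approximability of both benchmarks. A truthful mechanism attains $(1-\varepsilon)\mathrm{OPT}(v)$ under free order and $(1-\varepsilon)F(v)$ under editorial order. Its running time is a polynomial whose degree does not depend on $\varepsilon$, multiplied by a function of $\varepsilon$ (Theorem 3.3). Neither exact optimization nor polynomial dependence on $1/\varepsilon$ is possible unless $\mathrm P=\mathrm{NP}$ (Theorem 5.1).

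The earlier mechanisms scale all selected ads by one common factor, applied to their click-through rates or their odds. An optimal display instead serves early ads almost fully and later ads less. We allow one factor per stage. A bounded number of stages tracks any optimal display, and a linear program chooses the ads for all stages at once.

### 1.1 Contributions and Techniques

**Staged thinning (Section 3).** A *plan* assigns a nominal reach to each stage and limits the click probability that the stages may absorb. Ads with large click-through rates get stages of their own, and the others share budgets. We realize every fractional solution of a plan, scaled by a fixed constant close to one, as a lottery with exactly the prescribed click service (Lemma 3.2). Exact maximization over plans gives truthfulness.

**Exact optimization under editorial order (Section 4).** Here a plan must also say where each stage ends, and enumerating these cuts would take time $m^{\operatorname{poly}(1/\varepsilon)}$. We slightly discount plans whose cuts are not multiples of large powers of two. Duality and submodularity then confine each cut of an exact maximizer to polylogarithmically many positions (Theorem 4.2). This short list depends on the bids, but the range does not.

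**The sharp cost of accuracy (Section 5).** For small click-through rates, the second-order term of welfare encodes satisfiability under editorial order and 3-Partition under free order. Both reductions have inverse-polynomial gaps.

### 1.2 Related Work

*LLM-native advertising.* The model is that of [3], with the editorial regime of [17]. Omitting ads to hit an exact service target is due to Liu et al. [17] and Jiang et al. [14], and our retention rule is an instance of the fixed-order construction in [17, Section 4.1]. Our contribution is a range of targets that is nearly optimal for every bid vector and can still be optimized exactly.

*Cascade externalities.* When probabilities depend only on the ad and all placements are allowed, Kempe and Mahdian [15] and Aggarwal et al. [1] compute the optimum by dynamic programming. With position multipliers, [15] gives a $4$-approximation and a quasi-polynomial approximation scheme. Discarding the rarely reached end of a display, as we do in Section 3.2, goes back to that paper. Farina and Gatti [10] give truthful mechanisms for factorized probabilities and also use color coding [2]. Appendix A extends our scheme to general continuation probabilities.

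*Budgeted matching and truthful implementation.* We use maximal-in-distributional-range mechanisms [8, 16] and the decomposition method of Carr and Vempala [5] and Lavi and Swamy [16]. Our rounding merges matchings along short alternating paths, following work on budgeted matching [4, 7, 12]. Favoring outcomes aligned to powers of two is the idea behind the multi-unit auction of Dobzinski and Dughmi [8]. Lemma 4.1 is what makes that idea work when stages compete for the same advertisers. The black-box reduction of Dughmi and Roughgarden [9] starts from a fully polynomial scheme, which Theorem 5.1 excludes here.

## 2 Model

There are $n$ advertisers and $m$ passages, called *contexts*. Each allowed advertiser–context pair is an *edge* $e\in E$ with a public rational probability $p_e\in[0,1]$. Advertiser $i$ has a private value $v_i\ge0$ per click and bids $b_i\ge0$. We write $v_e$ and $b_e$ for the value and bid of the advertiser of $e$.

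A *rendering* is a sequence $(e_1,\dots,e_z)$ of at most $K$ edges that form a matching. With $p_r=p_{e_r}$, the reader reaches $e_r$ with probability
$$R_r=\prod_{h<r}(1-p_h),$$
and the welfare is $\sum_r v_{e_r}p_rR_r$. In the *editorial regime*, contexts must appear in increasing order, and the optimal welfare is $F(v)$. In the *free regime*, any order is allowed, and the optimal welfare is $\mathrm{OPT}(v)$. We write $W^*(v)$ for the optimum of the regime under discussion. We assume $E\neq\varnothing$ and $1\le K\le\min\{n,m\}$, and let $N$ be the bit length of the input.

*Timing and information.* Everything except the values is public before bidding. The mechanism draws a rendering from a lottery, independently of the reader's behavior. As in [14, 17], leaving out an ad does not change any $p_e$. A mechanism is *truthful in expectation* if bidding $v_i$ maximizes advertiser $i$'s expected value minus payment, whatever the others bid. It is *individually rational in every realization* if a truthful advertiser never has negative utility.

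We use one result of [17, Sections 4 and 5], only to preserve its guarantees. There is a bid-independent family of order-preserving lotteries, the *odds range*, over which reported welfare can be maximized exactly in polynomial time. Its maximum $r^{\mathrm{odds}}(v)$ is at least $\mathrm{OPT}(v)/2$. If all $p_e\le\delta<1$, it is at least $\mathrm{OPT}(v)/(2-(1-\delta)^{K-1})$. No order-preserving rule has better worst-case factors.

*Example (One common factor).* The following instance appears in [14, 17]. Take $K$ disjoint edges of probability $\delta\in(0,1)$. The first has value $1/\delta$ and the others have value one. Then
$$F=\mathrm{OPT}=1+(1-\delta)\bigl(1-(1-\delta)^{K-1}\bigr),$$
which approaches two as $K\to\infty$ and then $\delta\to0$. The odds mechanism and the mechanism of [14] both obtain welfare one, because whatever the later ads gain is taken from the first.

## 3 Staged Thinning and the Mechanism

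Fix $\varepsilon\in(0,1)$ and put $k=\lceil10/\varepsilon\rceil$. We use the constants
$$\eta=k^{-2},\qquad G=k^3+1,\qquad d=G+1,\qquad D=3kd^3,$$
$$\tau=\frac{\eta^2}{D+1},\qquad T=\frac{4k}{\tau},\qquad \theta=1-\frac2k .$$
Here $\tau$ separates light edges from heavy ones. Light edges are collected in at most $G$ groups of total probability about $\eta$. The integer $T=O(k^{15})$ bounds the number of stages.

### 3.1 Exact Click Service

A *plan* $\Pi$ has three parts, none of which refers to bids.

**Layout.** There are $L\le T$ stages. Stage $\ell$ is either *solo*, with a threshold $\pi_\ell\in[0,1]$ that is a multiple of $1/(k^2T)$, or *pooled*, with a group $g_\ell\in\{1,\dots,G\}$. Let $\kappa$ be $K$ minus the number of solo stages. We require $\kappa\ge0$, and $\kappa\ge kD$ if some stage is pooled. Let $\hat g_\ell$ be the largest group of a pooled stage $h\le\ell$, or zero if there is none. The *nominal reach* of stage $\ell$ is
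$$\rho_\ell=(1-\eta-\eta^2)^{\hat g_\ell}\prod_{h<\ell,\ h\text{ solo}}(1-\pi_h).\tag{1}$$

**Reservation.** Let $P$ be the least prime above $n$. Advertisers are hashed into $kT^2$ buckets by a map $i\mapsto((\alpha i+\beta)\bmod P)\bmod kT^2$, with $1\le\alpha<P$ and $0\le\beta<P$. For uniformly random $(\alpha,\beta)$, two given advertisers collide with probability at most $1/(kT^2)$ [6]. A reservation specifies $(\alpha,\beta)$ and gives each solo stage a different bucket. Advertisers in the remaining buckets are *shared*.

**Cuts.** In the editorial regime only, the plan specifies integers $0=t_0\le t_1\le\dots\le t_L=m$. Stage $\ell$ may use only contexts in $(t_{\ell-1},t_\ell]$.

An *arc* is a pair $(e,\ell)$ that respects the cuts, if there are any, and satisfies one of the following:

- stage $\ell$ is solo, $p_e\le\pi_\ell$, and the advertiser of $e$ is in the bucket of $\ell$;
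- stage $\ell$ is pooled, $p_e\le\tau$, and the advertiser of $e$ is shared.

The arcs form a bipartite multigraph $\Gamma(\Pi)$. Its left nodes are the shared advertisers and the solo stages, and its right nodes are the contexts. A pooled arc joins its advertiser to its context. A solo arc joins its stage to its context.

Let $X(\Pi)$ be the set of fractional matchings $x$ of $\Gamma(\Pi)$ that satisfy the $d$ *budget rows*
$$\sum_{(e,\ell)\text{ pooled},\ g_\ell=g}p_ex_{e,\ell}\le\eta+\tau\quad(g=1,\dots,G),\qquad\sum_{(e,\ell)\text{ pooled}}x_{e,\ell}\le\kappa.\tag{2}$$
A matching of $\Gamma(\Pi)$ is *admissible* if it has at most $\kappa$ pooled arcs and its total probability in each group is at most $\eta+\eta^2$.

**Lemma 3.1 (Exact marginals).** *Given a rational $x\in X(\Pi)$, one can compute in polynomial time a distribution over polynomially many admissible matchings that contains each arc $a$ with probability exactly $\theta x_a$.*

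We prove this in Section 3.3. Thinning converts these marginals into click service.

**Lemma 3.2 (Actual click service).** *Given a rational $x\in X(\Pi)$, one can compute in polynomial time a lottery over feasible renderings under which each edge $e$ is clicked with probability exactly*
$$q_e=\theta\sum_\ell p_e\rho_\ell x_{e,\ell}.\tag{3}$$

*Proof.* Draw a matching from Lemma 3.1. List its arcs by stage, and by context within a stage. Their contexts are distinct. Their advertisers are also distinct, because different solo stages use different buckets and pooled arcs use distinct shared advertisers. There are at most $K$ arcs, and in the editorial regime the cuts put them in editorial order. So every sublist is a feasible rendering.

Suppose the $r$th arc is in stage $\ell$. Its solo predecessors have probabilities at most their thresholds. Its pooled predecessors lie in groups $1,\dots,\hat g_\ell$. Within each group,
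$$\prod(1-p_e)\ge1-\sum p_e\ge1-\eta-\eta^2.$$
Hence $\prod_{h<r}(1-p_h)\ge\rho_\ell$.

Retain the arcs independently, with probabilities $a_r$ defined recursively. The reach after thinning is
$$\widetilde R_r=\prod_{h<r}(1-a_hp_h)\ge\rho_\ell,$$
so we may set $a_r=\rho_\ell/\widetilde R_r$, or $a_r=0$ if $\rho_\ell=0$. The arc is then clicked with probability $a_rp_r\widetilde R_r=p_r\rho_\ell$. Since $\widetilde R_{r+1}=\widetilde R_r-p_r\rho_\ell$, all numbers have polynomial length. Averaging over the matching gives (3). ∎

### 3.2 Truthfulness and Welfare Guarantees

For bids $b$, the *value* of a plan is the optimum of a linear program:
$$\Phi_b(\Pi)=\max_{x\in X(\Pi)}\sum_{(e,\ell)}b_ep_e\rho_\ell x_{e,\ell}.$$

Each plan also has a public *discount* $\varphi(\Pi)$. In the free regime, $\varphi=1$. In the editorial regime, add contexts without edges so that $m=2^J$ with $J\ge1$. Define the *depth* of $t\in\{0,\dots,m\}$ as the least $j\ge0$ such that $2^{J-j}$ divides $t$. Put
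$$\gamma=\frac1{kTJ},\qquad\varphi(\Pi)=1-\gamma\sum_{\ell=1}^{L-1}\operatorname{depth}(t_\ell)\in\Bigl[1-\frac1k,\,1\Bigr].$$

The *range* consists of the odds range together with, for each plan $\Pi$ and rational $x\in X(\Pi)$, the lottery of Lemma 3.2 for the point $\varphi(\Pi)x\in X(\Pi)$. By (3), the largest reported welfare in the range is
$$V(b)=\max\Bigl\{r^{\mathrm{odds}}(b),\ \theta\max_\Pi\varphi(\Pi)\Phi_b(\Pi)\Bigr\}.\tag{4}$$

The *staged mechanism* proceeds as follows.

1. Select a lottery in the range that attains $V(b)$. Let $q_i$ be the click service of advertiser $i$.
2. For each $i$ with $q_i>0$, compute $H_i=V(0,b_{-i})$ and the price $c_i=\bigl(H_i-\sum_{h\ne i}b_hq_h\bigr)/q_i$.
3. Draw a rendering, and charge $c_i$ to advertiser $i$ if its ad is clicked.

**Theorem 3.3 (Staged mechanism).** *In either regime and for every $\varepsilon\in(0,1)$, the staged mechanism is feasible, truthful in expectation, and individually rational in every realization. It charges only for clicks, at nonnegative prices. At truthful bids its expected welfare is at least*
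$$\max\bigl\{(1-\varepsilon)W^*(v),\ r^{\mathrm{odds}}(v)\bigr\}.$$
*The lottery and the prices are computed deterministically in time $2^{O(\varepsilon^{-15}\log(2/\varepsilon))}N^{O(1)}$. Exact sampling from fair bits obeys the same bound in expectation.*

In particular, under editorial order one mechanism attains $(1-\varepsilon)F(v)$ and the sharp bounds of [17] against $\mathrm{OPT}(v)$ simultaneously.

*Proof of Theorem 3.3: incentives and payments.* The selected lottery is available at the bids $(0,b_{-i})$, so $H_i\ge\sum_{h\ne i}b_hq_h$. Bids are nonnegative, so $H_i\le V(b)$. Therefore
$$0\le H_i-\sum_{h\ne i}b_hq_h\le b_iq_i.$$
The middle term vanishes when $q_i=0$, so it always equals the expected payment. When $q_i>0$, we get $0\le c_i\le b_i$, which gives individual rationality.

The expected utility of advertiser $i$ is $v_iq_i+\sum_{h\ne i}b_hq_h-H_i$. The last term does not depend on $b_i$. Bidding $v_i$ makes the mechanism maximize the remaining terms over a fixed range. This proves truthfulness, however ties are broken. ∎

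*Proof of the welfare bound.* We construct a plan with $\Phi_v(\Pi)\ge(1-7/k)W^*$. By (4), this suffices, since
$$(1-2/k)(1-1/k)(1-7/k)\ge1-10/k\ge1-\varepsilon.$$
Assume $W^*>0$ and fix an optimal rendering.

*Truncation.* Keep the prefix $e_1,\dots,e_z$ of edges with reach at least $1/k$. The discarded suffix is itself a feasible rendering and is reached with probability below $1/k$. It therefore contributes at most $W^*/k$. From $R_z\ge1/k$ we obtain
$$1-p_r\ge1/k\quad(r<z),\qquad\sum_{r\le z}p_r\le1+\ln k\le k.\tag{5}$$

*Layout.* Call an edge *light* if $p_e\le\tau$, and *heavy* otherwise. By (5), at most $k/\tau$ edges of the prefix are heavy. If fewer than $kD$ are light, make every edge a solo stage. This uses at most $k/\tau+kD\le T$ stages.

Otherwise make every heavy edge a solo stage. Scan the light edges in order and place them in groups $1,2,\dots$, closing a group once its total probability reaches $\eta$. Every group has total probability at most $\eta+\tau$. At most $k/\eta=k^3$ groups close, so $G$ groups suffice. Each maximal run of consecutive light edges from one group becomes a pooled stage. There are at most $2k/\tau+G\le T$ stages. Moreover, $\kappa$ is at least the number of light edges, hence at least $kD$.

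In both cases, the threshold of a solo stage is the probability of its edge, rounded up to a multiple of $1/(k^2T)$. In the editorial regime, let $t_\ell$ be the last context used by stage $\ell$, for each $\ell<L$.

*Nominal reach.* Let $e_r$ lie in stage $\ell$. By (5), each earlier solo edge, with probability $p$ and threshold $\pi$, satisfies
$$1-\pi\ge(1-p)\Bigl(1-\frac1{kT}\Bigr).$$
Each group $g<\hat g_\ell$ is closed and entirely precedes $e_r$, so it contributes a factor of at most $\exp(-\eta)$ to $R_r$. It contributes $1-\eta-\eta^2$ to $\rho_\ell$, and
$$(1-\eta-\eta^2)\exp(\eta)\ge(1-\eta-\eta^2)(1+\eta)\ge1-3\eta^2.$$
Accounting also for group $\hat g_\ell$ itself,
$$\frac{\rho_\ell}{R_r}\ge(1-\eta-\eta^2)(1-3\eta^2)^{k^3}\Bigl(1-\frac1{kT}\Bigr)^T\ge1-\frac5k.$$

*Reservation.* Give each edge $e$ of stage $\ell$ the weight $v_ep_e\rho_\ell$, and choose the hash function at random. If two solo advertisers collide, count all weight as lost. Otherwise reserve each solo advertiser's bucket for its stage, and count as lost the pooled edges whose advertisers fall in reserved buckets. The expected lost fraction is at most
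$$\frac{\binom T2+T}{kT^2}\le\frac1k.$$
Some hash function thus loses at most this fraction, and in particular it separates the solo advertisers. The surviving arcs form a matching of $\Gamma(\Pi)$ that satisfies (2). Its weight is at least
$$(1-1/k)^2(1-5/k)W^*\ge(1-7/k)W^*.\qquad∎$$

### 3.3 Exact Computation

We first supply the decomposition. Its main step is to round a fractional matching while changing each budget row by a bounded number of coefficients.

*Proof of Lemma 3.1.* For a budget row, let $u$ be the upper bound on its coefficients: $u=\tau$ for a group row and $u=1$ for the last row. Given rational arc weights $w\ge0$, we first find an admissible matching $M$ with
$$w(M)\ge(1-1/k)^2\,w\cdot x.\tag{6}$$

*Merging two matchings.* Let $y=\xi\mathbf 1_{M_1}+(1-\xi)\mathbf 1_{M_2}$ with $\xi\in[0,1]$. The symmetric difference of $M_1$ and $M_2$ consists of alternating paths and cycles. Split each of these into consecutive blocks of $kd$ arcs and one shorter remainder. From every full block, delete an arc minimizing $w_ay_a$. This removes at most a $1/(kd)$ fraction of $w\cdot y$. The remaining components, called *pieces*, have fewer than $3kd$ arcs each. They are node-disjoint from one another and from $M_1\cap M_2$.

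For a vector $\zeta$ with one coordinate $\zeta_C\in[0,1]$ per piece $C$, put
$$y(\zeta)=\mathbf 1_{M_1\cap M_2}+\sum_C\bigl(\zeta_C\mathbf 1_{C\cap M_1}+(1-\zeta_C)\mathbf 1_{C\cap M_2}\bigr).$$
Maximize $w\cdot y(\zeta)$ subject to each budget row being at most its value at $y$. The constant vector $\zeta\equiv\xi$ is feasible, and an optimal vertex has at most $d$ fractional coordinates. Round each of these in a direction that does not decrease the weight. We obtain a matching of weight at least $(1-1/(kd))\,w\cdot y$. Each of its rows exceeds the value at $y$ by at most $3kd^2u$.

*Rounding $x$.* Since $\Gamma(\Pi)$ is bipartite, we can write $x$ as a convex combination of polynomially many matchings. Reoptimize the coefficients for weight, subject to (2). A basic optimal solution uses at most $d+1$ matchings. Repeatedly replace two of them by their merge, where $\xi$ is their relative coefficient and the merge inherits the sum of their coefficients.

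After at most $d$ merges, one matching remains. Its weight is at least $(1-1/k)\,w\cdot x$, and it exceeds each bound in (2) by at most $3kd^3u=Du$. So each group has total probability at most $\eta+(D+1)\tau=\eta+\eta^2$, and there are at most $\kappa+D$ pooled arcs. Delete pooled arcs of least weight until at most $\kappa$ remain. If there are any pooled arcs, then $\kappa\ge kD$, so this loses at most a $1/k$ fraction of the weight. This proves (6).

*Decomposition.* We follow [5, 16]. Assume $x\neq0$, since otherwise the empty matching suffices. Consider the system
$$w\ge0,\qquad\theta\,w\cdot x\ge1,\qquad w(M)\le1\ \text{ for all admissible }M.$$
Because $(1-1/k)^2>\theta$, the algorithm for (6) finds a violated constraint for every $w$ satisfying the first two conditions. The ellipsoid method [13] therefore finds polynomially many admissible matchings $M_s$ whose constraints already make the system infeasible.

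By linear programming duality, we can compute $\lambda_s\ge0$ with $\sum_s\lambda_s\le1$ and $\sum_s\lambda_s\mathbf 1_{M_s}\ge\theta x$. Subsets of admissible matchings are admissible. For each arc in turn, remove its excess probability by deleting it from some matchings, splitting at most one coefficient. Assign the unused probability to the empty matching. ∎

*Proof of Theorem 3.3: running time.* There are $2^{O(T\log T)}$ layouts, each with at most $P^2(kT^2)^T$ reservations. In the free regime we evaluate (4) by solving one linear program per plan. In the editorial regime we use Theorem 4.2 below. The mechanism evaluates (4) at most $n+1$ times and then applies Lemma 3.2 or the odds lottery. All probabilities are rationals of length polynomial in $N$ and $k$, so rejection sampling draws them exactly in expected polynomial time. Since $T=O(\varepsilon^{-15})$, the bound follows. ∎

## 4 Optimizing the Cuts under Editorial Order

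Truthfulness requires an exact maximizer in (4), so a nearly optimal choice of cuts would not suffice. We show that moving a cut earlier costs little unless the move crosses one of a few computable contexts. The discount then rules out every cut that can be moved cheaply to a smaller depth.

### 4.1 The Cost of Moving a Cut

Fix bids, a layout, and a reservation, and write $\Phi(t)$ for the value of the plan with cut vector $t$. Put $Q=16/\gamma$, which is an integer.

We use a theorem of Shapley [18]. In an edge-weighted bipartite graph, let $\nu(Y)$ be the maximum weight of a matching that uses only right nodes in $Y$. Then $\nu$ is nondecreasing and submodular.

**Lemma 4.1 (Markers).** *Given $U>0$, a stage $\ell<L$, and $s\in\{0,\dots,m\}$, one can compute in polynomial time at most $(Q+1)^3$ contexts, called markers, with the following property. Suppose that $t_{\ell-1}=s\le y<t_\ell$ and that $(y,t_\ell]$ contains no marker. Let $t'$ be $t$ with $t_\ell$ replaced by $y$. If $\Phi(t')\le U$, then*
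$$\Phi(t')\ge\Phi(t)-3U/Q.$$

*Proof.* We dualize the budget rows, with multipliers $\lambda_1,\dots,\lambda_G\ge0$ for the groups and $\mu\ge0$ for the last row. A pooled arc $(e,h)$ gets weight $b_ep_e\rho_h-\lambda_{g_h}p_e-\mu$. A solo arc gets weight $b_ep_e\rho_h$.

Ignore the cuts for the moment, and replace each context $j$ by separate right nodes $(j,h)$, one for each stage $h$. Attach the arcs of stage $h$ at context $j$ to $(j,h)$. Let $\nu$ be the matching function of this graph. A cut vector $t$ selects the right nodes
$$Y(t)=\{(j,h):t_{h-1}<j\le t_h\},$$
and these induce the graph of its plan. Duality and the integrality of the bipartite matching polytope give
$$\Phi(t)=\min_{\lambda,\mu\ge0}\Bigl[(\eta+\tau)\sum_g\lambda_g+\kappa\mu+\nu(Y(t))\Bigr].\tag{7}$$

*The markers.* For $j\ge s$, put
$$I(j)=\{(j',\ell):s<j'\le j\},\qquad\psi(j)=\nu(I(j)).$$
If $\ell$ is solo, the nondecreasing function $\psi$ does not depend on the multipliers. If $\ell$ is pooled, it depends only on $\lambda_{g_\ell}$ and $\mu$. In that case we consider the $(Q+1)^2$ choices
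$$\lambda_{g_\ell}\in\frac{U}{Q(\eta+\tau)}\{0,\dots,Q\},\qquad\mu\in\frac U{Q\kappa}\{0,\dots,Q\}.$$
For each resulting function $\psi$ and each $z\in\{1,\dots,Q+1\}$, mark the first context $j$ with $\psi(j)\ge zU/Q$, if there is one.

*The comparison.* Take optimal multipliers in (7) for $t'$. Every term in the bracket is nonnegative, hence at most $U$. If $\ell$ is pooled, round $\lambda_{g_\ell}$ and $\mu$ up to the grid above. This raises the bracket for $t'$ by at most $2U/Q$ and does not increase $\nu$. We use these multipliers from now on.

Since $I(y)\subseteq Y(t')$, we have $\psi(y)\le U$. The next multiple of $U/Q$ above $\psi(y)$ is therefore one of the marked levels. No marker lies in $(y,t_\ell]$, so $\psi(t_\ell)-\psi(y)<U/Q$.

Now $Y(t)\subseteq Y(t')\cup I(t_\ell)$ and $Y(t')\cap I(t_\ell)=I(y)$. Monotonicity and submodularity yield
$$\nu(Y(t))\le\nu(Y(t'))+\psi(t_\ell)-\psi(y)\le\nu(Y(t'))+U/Q.$$
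Substituting these multipliers in (7) for $t$ gives $\Phi(t)\le\Phi(t')+3U/Q$. ∎

The markers for stage $\ell$ do not depend on any cut other than $t_{\ell-1}$. This lets us enumerate the cuts from left to right.

### 4.2 Exact Search

**Theorem 4.2 (Optimal discounted plan).** *In the editorial regime, a plan maximizing $\varphi(\Pi)\Phi_b(\Pi)$ can be computed in time $2^{O(T\log T)}N^{O(1)}$.*

*Proof.* Let $\omega=\max_eb_ep_e$. If $\omega=0$, every plan is optimal. Otherwise let $\Phi_{\max}=\max_\Pi\Phi_b(\Pi)$. A single solo stage with threshold one shows that $\Phi_{\max}\ge\omega$. The coordinates of any $x\in X(\Pi)$ sum to at most $K$, so $\Phi_{\max}\le K\omega$. Hence one of the numbers $U=2^z\omega$, with $0\le z\le\lceil\log_2K\rceil$, satisfies
$$\Phi_{\max}\le U\le2\Phi_{\max}.\tag{8}$$

A *dyadic interval* is an interval $(c2^z,(c+1)2^z]\subseteq(0,m]$ with integers $c,z\ge0$. For each candidate $U$, layout, and reservation, we enumerate cut vectors as follows. Given $s=t_{\ell-1}$, compute the markers of Lemma 4.1. Let $t_\ell\ge s$ range over $0$, $m$, and the right ends of the dyadic intervals that contain $s$ or a marker. We solve the linear program of every resulting plan and return the plan with the best discounted value.

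*Correctness.* Let $U$ satisfy (8), and let $\Pi$ be any maximizer, with cut vector $t$. Then
$$\Phi(t)\ge\varphi(\Pi)\Phi(t)\ge(1-1/k)\Phi_{\max}\ge U/4.$$
Suppose some cut $t_\ell$, with $\ell<L$, is not among the candidates generated from $s=t_{\ell-1}$. Then $0<t_\ell<m$. Obtain $y$ by subtracting from $t_\ell$ the largest power of two that divides it. The interval $(y,t_\ell]$ is dyadic, so it contains neither $s$ nor a marker. In particular, $y\ge s$.

Let $\Pi'$ be the plan with $t_\ell$ replaced by $y$. Since $y$ has smaller depth than $t_\ell$, we have $\varphi(\Pi)+\gamma\le\varphi(\Pi')\le1$. Lemma 4.1 gives
$$\varphi(\Pi')\Phi(t')\ge\varphi(\Pi)\Phi(t)+\frac{\gamma U}4-\frac{3\gamma U}{16}>\varphi(\Pi)\Phi(t).$$
This contradicts maximality, so the search visits $\Pi$.

*Running time.* Each context lies in $J+1$ dyadic intervals. Each cut therefore has $O(JQ^3)=O((kT)^3J^4)$ candidates. There are fewer than $T$ cuts to choose, and
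$$J^{4T}\le(4T)!\,\exp(J)\le(4T)^{4T}m^2.$$
Thus each choice of $U$, layout, and reservation produces $2^{O(T\log T)}m^2$ plans. ∎

This completes the proof of Theorem 3.3.

## 5 The Sharp Cost of Accuracy

The superpolynomial dependence on $1/\varepsilon$ in Theorem 3.3 is needed even if the values are public.

**Theorem 5.1 (Hardness).** *There is a constant $c>0$ such that, in each regime, it is NP-hard to approximate $W^*(v)$ within a factor $1-N^{-c}$. This holds even if all input numerators and denominators are polynomially bounded and all $p_e\le\delta$, for any fixed $\delta>0$. Consequently:*

1. *Computing $F(v)$ and computing $\mathrm{OPT}(v)$ are strongly NP-hard.*
2. *Neither has a fully polynomial approximation scheme unless $\mathrm P=\mathrm{NP}$. No randomized allocation rule attains expected welfare $(1-\varepsilon)W^*(v)$ in time polynomial in $N$ and $1/\varepsilon$ unless $\mathrm{NP}=\mathrm{RP}$.*
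3. *Under the Exponential Time Hypothesis, neither has a deterministic approximation scheme with running time $2^{(1/\varepsilon)^{o(1)}}N^{O(1)}$.*

Both reductions use the same expansion. For a rendering with welfare $W$, put $w_r=v_{e_r}p_r$. The Bonferroni inequalities for $\prod_{h<r}(1-p_h)$ give
$$0\le W-\Bigl(\sum_rw_r-\sum_{h<r}p_hw_r\Bigr)\le\frac12\Bigl(\sum_rp_r\Bigr)^2\sum_rw_r.\tag{9}$$
The first-order term will force a matching of full size, and the second-order term will encode the problem.

### 5.1 Editorial Order

*Proof of Theorem 5.1: editorial order.* Satisfiability remains NP-complete when each variable occurs at most twice positively and at most once negatively [19]. To obtain this form, replace the occurrences of each variable by fresh copies, link the copies by a cycle of implications, and negate copies as needed.

Take such a formula with variables $1,\dots,z$. Variable $y$ gets four contexts $(y,1),\dots,(y,4)$, and all contexts are ordered lexicographically. There are three kinds of advertisers:

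- the *blocker* of $y$ may use $(y,2)$ or $(y,4)$;
- the *target* of $y$ may use $(y,1)$ or $(y,3)$;
- each *clause* may use one context per literal: $(y,1)$ for the first positive occurrence of $y$, $(y,2)$ for the second, and $(y,4)$ for the negative occurrence.

Call $y$ *conflicted* if its blocker uses $(y,2)$ and its target uses $(y,3)$. This is the only way for its blocker to precede its target. We claim that the formula is satisfiable exactly when some matching covers all advertisers and has no conflicted variable.

Given a satisfying assignment, place the target and blocker of a true variable at $(y,3)$ and $(y,4)$. Place those of a false variable at $(y,1)$ and $(y,2)$. Each clause can then take the context of a true literal.

Conversely, given such a matching, set $y$ false exactly when a clause uses $(y,4)$. In that case the blocker uses $(y,2)$. There is no conflict, so the target uses $(y,1)$, and no clause uses a positive occurrence of $y$. Every clause therefore occupies the context of a true literal. This proves the claim.

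Let $K=n$ be the number of advertisers, padding with unused contexts if necessary. Put $Z=n^2$ and $\sigma=n^{-9}$. Assign parameters $(a_i,u_i)=(Z,1)$ to blockers, $(1,Z)$ to targets, and $(1,1)$ to clauses. Every edge of advertiser $i$ has probability $\sigma a_i$, and $v_i=u_i/a_i$. Write $u^*=\sum_iu_i\le n^3$ and $I_0=\binom z2$.

In a matching that covers all advertisers, the number of pairs in which a blocker precedes a target is $I_0+C$, where $C$ counts the conflicted variables. Each such pair contributes $\sigma^2Z^2$ to $\sum_{h<r}p_hw_r$. All other pairs together contribute at most $\sigma^2Zn^2/2=\sigma^2Z^2/2$. The error in (9) is at most $\sigma^3n^9/2=\sigma^2/2$. A rendering that misses an advertiser has welfare at most
$$\sigma(u^*-1)\le\sigma u^*-\sigma^2Z^2(I_0+1).$$
It follows that
$$F\ge\sigma u^*-\sigma^2Z^2\bigl(I_0+\tfrac12\bigr)\quad\text{if the formula is satisfiable,}$$
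$$F\le\sigma u^*-\sigma^2Z^2\bigl(I_0+\tfrac34\bigr)\quad\text{otherwise.}$$
Since $F\le\sigma n^3$, the relative gap is at least $n^{-8}/4$. All probabilities are at most $n^{-7}$, which is below $\delta$ for large $n$. ∎

### 5.2 Free Order

*Proof of Theorem 5.1: free order.* We reduce from 3-Partition, which is strongly NP-complete [11]. We are given positive integers $s_1,\dots,s_{3z}\le B$ with sum $zB$, where $B$ is polynomially bounded in $z$. The question is whether they can be split into $z$ triples, each with sum $B$.

Create one context per integer. For each *level* $g\in\{1,\dots,z\}$, create three advertisers of value $1/g$. All edges are allowed, and $K=3z$. Put
$$A_h=(z-h+1)B,\qquad c_{gj}=s_j\sum_{h\le g}\bigl(A_h-s_j/2\bigr)\ge0.$$
An advertiser of level $g$ has probability $\sigma g(s_j+\sigma c_{gj})$ at context $j$, where $\sigma\in(0,1)$ is chosen below. In this proof, $O(\cdot)$ hides fixed polynomials in $zB$ that do not depend on $\sigma$.

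A rendering that misses a context has welfare at most $\sigma(zB-1)+O(\sigma^2)$. Now consider a perfect matching, and let $g(j)$ be the level matched to context $j$. Swapping adjacent ads shows that decreasing value, that is, increasing level, is an optimal order. By (9), the welfare in this order is
$$\sigma zB+\sigma^2\Bigl[\sum_jc_{g(j)j}-\sum_{j<j'}\min\{g(j),g(j')\}\,s_js_{j'}\Bigr]+O(\sigma^3).$$
Put $S_h=\sum_{j:\,g(j)\ge h}s_j$. The two sums in the bracket equal, respectively,
$$\sum_hA_hS_h-\frac12\sum_jg(j)s_j^2\qquad\text{and}\qquad\frac12\sum_hS_h^2-\frac12\sum_jg(j)s_j^2.$$
The bracket is therefore
$$\frac12\sum_hA_h^2-\frac12\sum_h(S_h-A_h)^2.$$
The integer $\sum_h(S_h-A_h)^2$ vanishes exactly when the contexts of every level have sum $B$.

Take $\sigma=(zB)^{-c_0}$ for a sufficiently large integer constant $c_0$. Then all probabilities are at most $\min\{\delta,1\}$. Positive and negative instances are separated by two explicit thresholds that differ by at least $\sigma^2/4$. Since $\mathrm{OPT}=O(\sigma)$, the relative gap is inverse polynomial. ∎

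*Proof of the consequences.* Item 1 and the deterministic part of item 2 follow from the gap. Suppose a randomized rule has expected welfare at least $(1-N^{-c}/2)W^*$. By Markov's inequality, with probability at least $1/2$ it outputs a rendering of welfare at least $(1-N^{-c})W^*$. This welfare can be evaluated exactly, so the rule decides the problems above with one-sided error. For item 3, compose our reductions with polynomial reductions from 3-SAT and take $\varepsilon=N^{-c}$. The resulting algorithm for 3-SAT would run in time $2^{N^{o(1)}}$. ∎

## 6 Conclusion

The factor two in earlier cascade auctions is unavoidable only when an order-preserving rule is compared with a reordering benchmark. Within either regime, staged thinning attains a $1-\varepsilon$ fraction of the optimum with exact truthfulness in expectation. Under the Exponential Time Hypothesis, the form of its running time cannot be improved even by algorithms that ignore incentives.

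Our constants are far too large for deployment, and we have not tried to optimize them. The mechanism also relies on randomization and on correct public probabilities. We do not know whether an efficient deterministic or universally truthful mechanism can attain the same guarantee.

## Appendix A: Mechanism Extensions

The scheme does not require the reader to leave exactly when clicking, or an advertiser to value all clicks equally. Let each edge have a public rational *stop probability* $s_e\in[0,1]$, so that $e_r$ is clicked with probability $p_{e_r}\prod_{h<r}(1-s_{e_h})$. Let each advertiser have a private value $v_e\ge0$ for each of its edges.

Under editorial order, this model contains the cascade with position multipliers of [15], with empty slots allowed. Take $p_{ij}$ to be the quality of ad $i$ times the multiplier of slot $j$, and take $1-s_{ij}$ to be the continuation probability of ad $i$.

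**Corollary A.1 (General cascades).** *In this model and in either regime, there is a mechanism with expected welfare at least $(1-\varepsilon)W^*(v)$ and with the incentive, payment, and running-time guarantees of Theorem 3.3.*

*Proof.* Drop the odds range. Use $s_e$ in place of $p_e$ wherever the probability measures lost reach. These places are the arc conditions, the rows (2) and their multipliers, admissibility, the products defining $R_r$ and $\widetilde R_r$, and the truncation and layout in Section 3.2. Keep $p_e$ in the service (3) and in the objective, including $\omega$. The proofs in Sections 3 and 4 use no relation between these two roles, and they never use that different edges of an advertiser have equal bids.

For payments, let $B_i=\sum_{e\ni i}b_eq_e$ be advertiser $i$'s reported value. Let $H_i$ be the maximum reported welfare in the range with all of $i$'s bids set to zero. As before,
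$$0\le H_i-\sum_{h\ne i}B_h\le B_i.$$
If $B_i>0$, charge $b_e\bigl(H_i-\sum_{h\ne i}B_h\bigr)/B_i$ for a click on an edge $e$ of $i$. Otherwise charge nothing. This price lies in $[0,b_e]$, and the expected payment is $H_i-\sum_{h\ne i}B_h$. The incentive proof of Theorem 3.3 then applies unchanged. ∎
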